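\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\gm}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{\bf\Large Matrix Muckenhoupt Weights in Scalar Coordinates:
Pivot Criterion, Parametrization by BMO, and Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
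\maketitle

\begin{abstract}
Scalar $A_p$ weights are the exponentials of the functions in an open convex
subset of BMO. Bloom showed in 1981 that the matrix exponential gives no such
description of matrix weights. In this article we describe matrix weights by
scalar data in another way. We first prove that a matrix weight is an $\A_p$
(or $\A_{p,\infty}$) weight exactly when its Cholesky pivots are scalar $A_p$
(or $A_\infty$) weights and its Cholesky factor has bounded mean oscillation
in a natural metric. We then show that, on $\mathbb R$ and on $\mathbb R^2$,
the $m\times m$ matrix $\A_p$ weights, $1<p<\infty$, are parametrized
bijectively by $m$ arbitrary scalar $A_p$ weights and $m(m-1)/2$ arbitrary
functions in weighted BMO spaces. For $m\ge3$ such a parametrization is
impossible on $\mathbb R^n$ whenever $n\ge3$. For $\A_{p,\infty}$ the last
good dimension is $n=1$. On the line we also construct an explicit wavelet
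logarithm which maps the matrix $\A_p$ class bijectively onto an open convex
subset of Hermitian BMO. As applications, we compute the indices that govern
matrix-weighted Besov--Triebel--Lizorkin spaces from scalar weights and obtain
a two-sided Garnett--Jones theorem for matrix weights.
\end{abstract}

\tableofcontents

\section{Introduction}

Functions in this article are defined on $\mathbb R^n$, and matrices are
complex and of order $m$.

Matrix weights appeared in the prediction theory of Wiener and Masani
\cite{wm}. Treil and Volberg \cite{tv}, Nazarov and Treil \cite{nt}, and
Volberg \cite{vol} identified the class $\A_p$ of those $W$ for which the
Hilbert transform is bounded on $L^p(W)$. The sharp power of the
characteristic in this bound is now known \cite{dptv,jqwx}, and so are
factorization and extrapolation \cite{bc}. Besov and Triebel--Lizorkin spaces
with matrix $\A_p$ weights were developed by Roudenko \cite{rou} and by
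Frazier and Roudenko \cite{fr}. Using the properties of Volberg's larger class
$\A_{p,\infty}$ found in \cite{bhyy}, Bu, Yang, Yuan, and Zhang \cite{byyz}
built a real-variable theory of a very general scale
$\dot A^{s,\upsilon}_{p,q}(W)$ of such spaces.

All these results take the class of weights as given. In the scalar case one
also knows what the class consists of. By the John--Nirenberg and the reverse
H\"older inequalities,
\begin{equation}\label{e-scalar}
\{\log w:\ w\in A_p\}\text{ is an open convex neighborhood of $0$ in real BMO}
\end{equation}
for $p\in(1,\infty)$. Bloom \cite{blo81} proved that the logarithm of a matrix
weight for which the Hilbert transform is bounded on $L^2(W)$ lies in BMO. He
also found a Hermitian $B\in\BMO$ such that no $e^{tB}$, $t>0$, has this
property; see \cite{ns} for an account. Bownik \cite{bow} later showed that
a matrix $\A_p$ weight need not belong to any $\A_q$ with $q<p$. The
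factorization theorem of \cite{bc} reduces matrix $\A_p$ weights to endpoint
matrix weights, but not to scalar ones. Only for $m=2$ is a scalar description
available: by the triangular matrix argument of \cite{gptv,ipt}, a $2\times2$
matrix $\A_p$ weight amounts to two scalar $A_p$ weights and one function in
the weighted BMO space of Bloom \cite{blo85}. This leads to the following
question.

\begin{question}\label{q}
Can all matrix $\A_p$ and $\A_{p,\infty}$ weights be built from freely chosen
scalar weights and $\BMO$ functions? Does \eqref{e-scalar} have a matrix
counterpart?
\end{question}

We answer Question \ref{q} in Cholesky coordinates. Write $W^{2/p}=V^*V$ with
$V=DN$, where $D=\diag(v_1,\dots,v_m)$ is positive and $N$ is upper triangular
with unit diagonal. We call $w_i:=v_i^p$ the \emph{pivots} of $W$. For $p=2$
they are the ratios of consecutive leading principal minors of $W$. There are
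three main results.

First, in every dimension, $W\in\A_p$ (resp.\ $\A_{p,\infty}$) if and only if
the pivots are in $A_p$ (resp.\ $A_\infty$) and $V$ satisfies a logarithmic
mean oscillation condition in which no exponent occurs (Theorem \ref{t-pivot}).

Second, if $n\le2$, then the pivots of an $\A_p$ weight can be any scalar $A_p$
weights, and each entry of $N$ is an arbitrary function in a Bloom space plus a
term determined by entries closer to the diagonal. If $n\ge3$ and $m\ge3$, this
is false: there are admissible $N_{12}$ and $N_{23}$ for which no $N_{13}$
exists. The same threshold decides whether every matrix-weighted BMO symbol is
the derivative of a holomorphic family of weights, which is what the
conjugation method of Coifman, Rochberg, and Weiss \cite{crw} requires. See
Theorem \ref{t-main} and Corollary \ref{c-main}.

Third, on the line, \eqref{e-scalar} holds for matrix weights once the matrix
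logarithm is replaced by an explicit wavelet logarithm (Theorem \ref{t-log}).

The main construction replaces $e^B$ by a product, ordered by scale, of pieces
of $B$. The difficulty is that a smooth factor at a coarse scale can look very
rough in the norm that the weight induces at a fine scale. We therefore use
partitions of unity that are constant on all the cubes where this happens. For
$\A_p$ weights these cubes have small total edge length when $n\le2$. When
$n\ge3$ they can cover a closed curve, and the area enclosed by the curve is an
obstruction.

Section \ref{s-2} contains the definitions and the main theorems. Sections
\ref{s-3}, \ref{s-4}, and \ref{s-5} prove them in turn. Section \ref{s-6} gives
applications, compares the results with earlier ones, and records the origin of
the ideas that we borrow.

We close with some notation. Cubes have edges parallel to the axes, $\ell(Q)$
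is the edge length of $Q$, and $cQ$ is the concentric cube with edge length
$c\ell(Q)$. We write $\fint_Q$ for the mean over $Q$ and
$\gm vQ:=\exp(\fint_Q\log v)$. The Hardy--Littlewood maximal operator is
$\mathscr M$. The operator norm is $\|\cdot\|$, the matrix units are $e_{ij}$,
and $X^{-*}:=(X^*)^{-1}$. \emph{Unipotent} means upper triangular with unit
diagonal. For invertible $X$ and $Y$, let
$$d(X,Y):=\log\max\{\|XY^{-1}\|,\|YX^{-1}\|\}.$$
This is a pseudometric which depends only on $X^*X$ and $Y^*Y$. For $t>0$, let
$T_t:=\diag(t^{-1},\dots,t^{-m})$, so that
\begin{equation}\label{e-T}
(T_tXT_t^{-1})_{ij}=t^{j-i}X_{ij}.
\end{equation}
The constants $C$ and those implied by $\lesssim$ and $\sim$ may depend on
$n$, $m$, the exponents, and the weight, but never on the cubes.

\section{Matrix Weights in Triangular Coordinates}\label{s-2}

Subsection \ref{s-21} states the main theorems, and Subsection \ref{s-22}
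collects the elementary facts used in their proofs.

\subsection{Definitions and Main Theorems}\label{s-21}

A \emph{matrix weight} is a locally integrable function $W$ whose values are
almost everywhere positive definite. It belongs to $\A_p$, $p\in(1,\infty)$, if
$$\sup_Q\fint_Q\Big[\fint_Q\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}dy
\Big]^{p/p'}dx<\infty,$$
and to $\A_{p,\infty}$, $p\in(0,\infty)$, if
$$\sup_Q\fint_Q\log\Big(\fint_Q\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^p\,dx\Big)dy
<\infty,$$
the positive part of the logarithm being integrable. We treat both at once.
Throughout,
$$p,u\in(0,\infty)\quad\text{and}\quad\frac1r:=\frac1p+\frac1u.$$

\begin{definition}
A measurable $V:\mathbb R^n\to GL_m(\mathbb C)$ belongs to $\M_{p,u}$ if there
are invertible matrices $A_Q$, called \emph{reducing operators}, such that
\begin{equation}\label{e-M}
\sup_Q\Big[\fint_Q\|VA_Q^{-1}\|^p+\fint_Q\|A_QV^{-1}\|^u\Big]<\infty.
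\end{equation}
The \emph{mean oscillation} of any measurable $V:\mathbb R^n\to GL_m(\mathbb C)$ is
$$\|V\|_*:=\sup_Q\fint_Q\fint_Q d(V(x),V(y))\,dx\,dy.$$
\end{definition}

Both notions depend only on $V^*V$. The class $\M_{p,u}$ is invariant under
multiplication on either side by a constant invertible matrix. Moreover,
$V\in\M_{p,u}$ if and only if $V^{-*}\in\M_{u,p}$. A positive scalar function
$v$ is in $\M_{p,u}$ if and only if $v^p\in A_{1+p/u}$. We check in Subsection
\ref{s-22} that
\begin{equation}\label{e-classes}
W\in\A_p\iff W^{\frac1p}\in\M_{p,p'},\qquad
W\in\A_{p,\infty}\iff W^{\frac1p}\in\bigcup_{u>0}\M_{p,u}.
\end{equation}
Thus $\A_p$ corresponds to $r=1$.

The notation $V=DN$ always means that $D=\diag(v_1,\dots,v_m)$ with $v_i>0$ and
that $N$ is unipotent. We put $D_Q:=\diag(\gm{v_1}Q,\dots,\gm{v_m}Q)$.

\begin{theorem}\label{t-pivot}
Let $V=DN$ be measurable. Then $V\in\M_{p,u}$ if and only if $\|V\|_*<\infty$
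and $v_1,\dots,v_m\in\M_{p,u}$. In this case $V$ has reducing operators of the
form $A_Q=D_QN_Q$ with $N_Q$ unipotent.
\end{theorem}

Next we introduce the linear spaces which serve as coordinates.

\begin{definition}
For positive $v_i,v_j\in\M_{p,u}$, let $\nu_{ij}:=v_j/v_i$. For $\nu=\nu_{ij}$,
the space $\BMO_\nu$ consists of all measurable complex functions $b$ with
$$\sup_Q\inf_{c\in\mathbb C}\frac1{\gm\nu Q}\Big(\fint_Q|b-c|^r\Big)^{1/r}<\infty.$$
For $V\in\M_{p,u}$, put $\|X\|_Q:=\|A_QXA_Q^{-1}\|$. The space $\BMO(V)$
consists of all measurable matrix functions $B$ with
$$\|B\|_{\BMO(V)}:=\sup_Q\inf_{Y}\Big(\fint_Q\|B-Y\|_Q^r\Big)^{1/r}<\infty,$$
where $Y$ runs over the constant matrices.
\end{definition}

For $u=p'$, the first space is Bloom's, and the second consists of the symbols
whose commutators with the Riesz transforms are bounded on $L^p(W)$; see
\cite{ipt}. Note that $B\in\BMO(D)$ if and only if $B_{ij}\in\BMO_{\nu_{ij}}$
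for all $i,j$.

\begin{theorem}\label{t-main}
If $m\ge3$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $n\le r+1$.
\item[\rm(ii)] For all positive $v_1,\dots,v_m\in\M_{p,u}$, there are maps
$\Phi_{ij}$, with $\Phi_{i,i+1}=0$, such that
\begin{equation}\label{e-par}
N_{ij}=b_{ij}+\Phi_{ij}\big(\{b_{kl}\}_{[k,l]\subsetneq[i,j]}\big),
\qquad 1\le i<j\le m,
\end{equation}
defines a bijection from $\prod_{i<j}\BMO_{\nu_{ij}}$ onto the set of all
unipotent $N$ with $DN\in\M_{p,u}$.
\item[\rm(iii)] For all $V\in\M_{p,u}$ and $B\in\BMO(V)$, there are $\rho>0$
and measurable functions $E_z:\mathbb R^n\to GL_m(\mathbb C)$, $|z|<\rho$, with
the following properties. For almost every $x$, the map $z\mapsto E_z(x)$ is
holomorphic and $E_z(x)=I+zB(x)+O(z^2)$. Moreover, $VE_z$ satisfies \eqref{e-M}
with a bound independent of $z$.
\end{itemize}
If $m=2$, then {\rm(ii)} always holds and {\rm(iii)} is equivalent to {\rm(i)}.
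\end{theorem}

\begin{corollary}\label{c-main}
Let $m\ge3$.
\begin{itemize}
\item[\rm(i)] Let $p\in(1,\infty)$. The matrix $\A_p$ weights with given pivots
have a parametrization \eqref{e-par} for every choice of $w_1,\dots,w_m\in A_p$
if and only if $n\le2$.
\item[\rm(ii)] Let $p\in(0,\infty)$. The matrix $\A_{p,\infty}$ weights with
given pivots have a parametrization \eqref{e-par} for every choice of
$w_1,\dots,w_m\in A_\infty$ if and only if $n=1$. Here the spaces
$\BMO_{\nu_{ij}}$ are defined with any $u$ such that all $w_i\in A_{1+p/u}$.
\end{itemize}
\end{corollary}

When $n\le r$, there are explicit coordinates in the ordinary space BMO. Fix
real tensor product Daubechies wavelets of class $C^2$. We denote them by
$\psi_Q$, with $Q$ dyadic, and suppress the index that distinguishes the $2^n-1$
wavelets of one cube. Let $Q_0:=[0,1)^n$. Given $W$ with Cholesky factor $V=DN$,
put $M:=N^{-1}$ and $M_Q:=\fint_QM$. Let $\beta$ be the strictly upper
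triangular function with entries in BMO such that
\begin{equation}\label{e-beta}
\langle\beta,\psi_Q\rangle=-D_QM_Q^{-1}\langle M,\psi_Q\rangle D_Q^{-1}
\quad\text{and}\quad\fint_{Q_0}\beta=I-M_{Q_0}.
\end{equation}
Define
$$\Log W:=\diag(\log w_1,\dots,\log w_m)+\frac p2(\beta+\beta^*).$$

\begin{theorem}\label{t-log}
If $n\le r$, then $\Log$ is a well-defined bijection from
$\{W:\ W^{1/p}\in\M_{p,u}\}$ onto the open convex set
$$\big\{B\in\BMO:\ B=B^*\text{ and }e^{B_{ii}}\in A_{1+p/u}\text{ for all }i\big\}.$$
In particular, on $\mathbb R$ and for $p\in(1,\infty)$, it maps $\A_p$
bijectively onto the set of all Hermitian $\BMO$ functions whose diagonal
entries are logarithms of $A_p$ weights.
\end{theorem}

\begin{remark}
On the line, therefore, $\Log^{-1}(tB)\in\A_p$ for every Hermitian $B\in\BMO$
and all small $t$. Also, every $W\in\A_p$ has powers
$\Log^{-1}(t\Log W)\in\A_p$ for all $t$ in a neighborhood of $[0,1]$. In any
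dimension, the choice $p=u=2n$ gives a neighborhood of $0$ in Hermitian BMO
which parametrizes matrix weights.
\end{remark}

\subsection{Properties of Reducing Operators}\label{s-22}

\begin{lemma}\label{l-basic}
Let $V\in\M_{p,u}$ have reducing operators $A_Q$.
\begin{itemize}
\item[\rm(i)] $\sup_Q\fint_Qd(V,A_Q)<\infty$. Hence, for each $\delta>0$, we
have $d(V,A_Q)\le C/\delta$ on $Q$ outside a set of measure at most $\delta|Q|$.
\item[\rm(ii)] For each $s>0$ and each matrix or vector $X$,
$\|A_QX\|^s\lesssim\fint_Q\|VX\|^s$. For $s=p$ the two sides are comparable.
\item[\rm(iii)] If $Q\subset R$ and $\ell(R)\le c\ell(Q)$, then
$d(A_Q,A_R)\le C_c$.
\item[\rm(iv)] There are $p_1>p$ and $u_1>u$ such that \eqref{e-M} holds with
$p_1$, $u_1$, and the same $A_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\log_+t\le t^s/s$ and Chebyshev's inequality. For (ii),
use $\|A_QX\|\le\|A_QV^{-1}\|\,\|VX\|$ on the good half of $Q$; the converse
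for $s=p$ is immediate from \eqref{e-M}. For (iii), take a point of $Q$ at which
both $d(V,A_Q)$ and $d(V,A_R)$ are bounded. Finally, for $\xi\ne0$, the scalar
function $|V\xi|$ satisfies \eqref{e-M} with the numbers $|A_Q\xi|$, uniformly
in $\xi$. So the weights $|V\xi|^p$ satisfy one reverse H\"older inequality.
Applying it to the columns $\xi$ of $A_Q^{-1}$ gives $p_1$. The same argument
for $V^{-*}$ gives $u_1$.
\end{proof}

We write $1/r_1:=1/p_1+1/u_1$, so that $r_1>r$. By (i), the numbers $\gm vQ$ are
reducing operators for any positive $v\in\M_{p,u}$.

We now check \eqref{e-classes}. Both implications from right to left follow from
$\|V(x)V(y)^{-1}\|\le\|V(x)A_Q^{-1}\|\,\|A_QV(y)^{-1}\|$. If $W\in\A_p$, John's
ellipsoid theorem gives $A_Q$ with
$\|XA_Q^{-1}\|^{p'}\sim\fint_Q\|XW^{-1/p}\|^{p'}$ for all $X$, and \eqref{e-M}
follows. If $W\in\A_{p,\infty}$, choose positive definite $A_Q$ with
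$|A_Q\xi|^p\sim\fint_Q|W^{1/p}\xi|^p$. Then \cite[Proposition 4.1]{bhyy} gives
$\sup_Q\fint_Q\|A_QW^{-1/p}\|^u<\infty$ for some $u>0$.

\section{Carleson Products and Proof of Theorem \ref{t-pivot}}\label{s-3}

The following lemma says that \eqref{e-M} survives small multiplicative
perturbations on a Carleson family of cubes. It is used again in Section
\ref{s-4}.

\begin{lemma}\label{l-stab}
Let $V\in\M_{p,u}$ and $L\ge1$. There are $\eta>0$ and $C$ with the following
property. Let $\F$ be a family of dyadic subcubes of a cube $Q$ such that
$\sum_{S\in\F,\,S\subset R}|S|\le L|R|$ for all $R\in\F\cup\{Q\}$. For $S\in\F$,
let $G_S$ be a measurable matrix function on $S$ with $\|G_S-I\|_S\le\eta$. Let
$G(x)$ be the product of the $G_S(x)$ over all $S\in\F$ containing $x$, with
smaller cubes on the left. Then
$$\fint_Q\|VGA_Q^{-1}\|^p+\fint_Q\|A_QG^{-1}V^{-1}\|^u\le C.$$
\end{lemma}

\begin{proof}
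The product is finite almost everywhere. After increasing $L$ by $1$, we may
assume that $Q\in\F$. Let $\F_0:=\{Q\}$, let $\F_{i+1}$ consist of the maximal
cubes of $\F$ strictly contained in a cube of $\F_i$, and let $\Omega_i$ be the
union of $\F_i$. For $S\in\F_l$ and $i\ge l$, we have
$(i-l+1)|S\cap\Omega_i|\le L|S|$. So the measure is halved every
$\lceil2L\rceil$ generations. By H\"older's inequality and Lemma
\ref{l-basic}(iv), there is $\gamma\in(0,1)$ with
\begin{equation}\label{e-decay}
\int_{S\cap\Omega_i}\|VA_S^{-1}\|^p\lesssim\gamma^{p(i-l)}|S|.
\end{equation}

Let $S_l$ denote the cube of $\F_l$ containing $x$. Put $X_0:=A_Q^{-1}$ and
$X_{l+1}(x):=G_{S_l}(x)X_l(x)$ on $\Omega_l$. For $S\in\F_l$, let
$t_S:=\sup_{x\in S}\|A_SX_l(x)\|$, and set
$$F_l:=\sum_{S\in\F_l}t_S\|VA_S^{-1}\|\mathbf 1_S,\qquad
\tau_l:=\Big(\sum_{S\in\F_l}t_S^p|S|\Big)^{1/p}.$$
Then $\tau_0=|Q|^{1/p}$, and \eqref{e-decay} gives
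$\|F_l\|_{L^p(\Omega_i)}\lesssim\gamma^{i-l}\tau_l$. Since
$X_i=X_0+\sum_{l<i}(G_{S_l}-I)X_l$, we have
\begin{equation}\label{e-G}
\|VGA_Q^{-1}\|\le F_0+\eta\sum_{l\ge0}F_l.
\end{equation}
For the same reason, whenever $y\in S\in\F_i$,
$$t_S\le\|A_SV(y)^{-1}\|\Big[F_0(y)+\eta\sum_{l<i}F_l(y)\Big].$$
Integrate the $p$th power over the half of $S$ on which the first factor is
bounded, and sum over $S\in\F_i$. With $\sigma:=\min\{1,p\}$, we get
$$\tau_i^\sigma\le C\gamma^{i\sigma}\tau_0^\sigma
+C\eta^\sigma\sum_{l<i}\gamma^{(i-l)\sigma}\tau_l^\sigma.$$
In particular, each $\tau_i$ is finite. Sum over $i\le i_0$, absorb the last
term by taking $\eta$ small, and let $i_0\to\infty$. This gives
$\sum_i\tau_i^\sigma\lesssim\tau_0^\sigma$, and \eqref{e-G} bounds the first
integral.

For the second integral, apply this bound to $V^{-*}\in\M_{u,p}$, $A_S^{-*}$,
and $G_S^{-*}$. The product of the $G_S^{-*}$ is $G^{-*}$, and their hypothesis
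holds with $2\eta$ if $\eta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pivot}]
By Lemma \ref{l-basic}(i), we may assume in both directions that
$K:=1+\|V\|_*<\infty$. Choose $y_Q\in Q$ with $\fint_Qd(V,V(y_Q))\le K$.
Looking at diagonal entries, we see that
$|\log v_i-\log v_i(y_Q)|\le d(V,V(y_Q))$, and so $d(D_Q,D(y_Q))\le K$. Thus
$N_Q:=N(y_Q)$ and $A_Q:=D_QN_Q$ satisfy
\begin{equation}\label{e-2K}
\fint_Qd(V,A_Q)\le2K.
\end{equation}
If $V\in\M_{p,u}$, these $A_Q$ are at bounded distance from the given reducing
operators, so they are reducing operators too. The diagonal entries in
\eqref{e-M} then show that $v_i\in\M_{p,u}$.

Conversely, let all $v_i\in\M_{p,u}$. Then $D\in\M_{p,u}$, with reducing
operators $D_Q$. Fix $Q$. Define the children of a cube $S$ to be its maximal
dyadic subcubes $S'$ with $\fint_{S'}d(V,A_S)>4K$, and let $\F$ consist of $Q$
and all its descendants. By \eqref{e-2K}, the children cover at most half of
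$S$, so $\F$ satisfies the packing condition with $L=2$. Also,
$d(A_{S'},A_S)\le(2^{n+2}+2)K$ for each child $S'$, and $d(V,A_S)\le4K$ almost
everywhere on the rest of $S$.

Put $G_S:=N_{S'}N_S^{-1}$ on each child $S'$ and $G_S:=NN_S^{-1}$ on the rest of
$S$. The product telescopes to $G=NN_Q^{-1}$. The unipotent matrix
$D_SG_SD_S^{-1}$ is obtained from $A_{S'}A_S^{-1}$ or $VA_S^{-1}$ by dividing
each row by its diagonal entry, so it is uniformly bounded. By \eqref{e-T},
there is $t>0$, independent of $Q$, such that Lemma \ref{l-stab} applies to $D$
and the functions $T_tG_ST_t^{-1}$. Since
$DT_tGT_t^{-1}D_Q^{-1}=T_tVA_Q^{-1}T_t^{-1}$, we obtain \eqref{e-M}.
\end{proof}

For upper triangular $X$, let $X^{[i,j]}$ be the block with row and column
indices in $[i,j]$. Taking this block respects products and does not increase
norms. Since the reducing operators can be chosen triangular,
$DN\in\M_{p,u}$ implies $(DN)^{[i,j]}\in\M_{p,u}$. The next lemma determines
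the freedom in a corner entry.

\begin{lemma}\label{l-coset}
Let $m\ge2$, let $V=DN\in\M_{p,u}$, and let $b$ be measurable. Then
$V':=D(N+be_{1m})$ belongs to $\M_{p,u}$ if and only if $b\in\BMO_{\nu_{1m}}$.
\end{lemma}

\begin{proof}
Since $e_{1m}N=Ne_{1m}=e_{1m}$ and $e_{1m}^2=0$,
$$V'(x)V'(y)^{-1}=V(x)V(y)^{-1}+\frac{v_1(x)[b(x)-b(y)]}{v_m(y)}e_{1m}.$$
If $b\in\BMO_{\nu_{1m}}$, then $\log_+$ of the norm of the last term has bounded
means over $Q\times Q$. So $\|V'\|_*<\infty$, and Theorem \ref{t-pivot} applies.

If $V'\in\M_{p,u}$, choose $y\in Q$ at which $V$, $V'$, and $v_m$ are all at
bounded distance from their reducing operators. The identity gives
$\fint_Q|v_1[b-b(y)]|^p\lesssim\gm{v_m}Q^p$. H\"older's inequality and
$\fint_Qv_1^{-u}\lesssim\gm{v_1}Q^{-u}$ show that $b\in\BMO_{\nu_{1m}}$.
\end{proof}

\section{Ordered Exponentials and Proof of Theorem \ref{t-main}}\label{s-4}

In the first two subsections we assume that $n\le r+1$ and fix $V\in\M_{p,u}$.
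The third treats $n>r+1$, and the fourth completes the proof.

\subsection{Partitions of Unity Adapted to the Weight}

Let $\lambda$ be a large power of $2$, let $\Q_k$ be the family of dyadic cubes
of edge length $\lambda^{-k}$, and let $\Q:=\bigcup_{k\in\mathbb Z}\Q_k$. For
$Q\in\Q_k$ and $j\le k$, let $Q^{(j)}\in\Q_j$ be the cube containing $Q$, and
put $\widehat Q:=Q^{(k-1)}$. Define
$$\kappa(Q):=4\|A_QA_{\widehat Q}^{-1}\|\,\|A_{\widehat Q}A_Q^{-1}\|,\qquad
K_j(Q):=\prod_{i=j+1}^k\kappa(Q^{(i)}).$$
Then $\kappa(Q)\le C_\lambda$ and $\|X\|_Q\le K_j(Q)\|X\|_{Q^{(j)}}$. Since
$r_1>r\ge n-1$, we can fix $\theta\in(0,1)$ with $\theta r_1>n-1$. We call
$Q\in\Q_k$ \emph{$j$-bad} if $k>j$ and $K_j(Q)>\lambda^{\theta(k-j)}$.

\begin{lemma}\label{l-unity}
If $\lambda$ is large enough, then for each $j\in\mathbb Z$ there is a partition
of unity $\{\phi_R\}_{R\in\Q_j}$ such that each $\phi_R$ is nonnegative,
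vanishes outside the interior of $3R$, has Lipschitz constant at most
$C\lambda^j$, and is constant on every $j$-bad cube.
\end{lemma}

\begin{proof}
Let $\widehat Q=R$. Lemma \ref{l-basic}(ii), applied to $V$ and $V^{-*}$, gives
$$\|A_QA_R^{-1}\|^{p_1}\lesssim\fint_Q\|VA_R^{-1}\|^{p_1},\qquad
\|A_RA_Q^{-1}\|^{u_1}\lesssim\fint_Q\|A_RV^{-1}\|^{u_1}.$$
By H\"older's inequality and Lemma \ref{l-basic}(iv),
$\sum_{\widehat Q=R}\kappa(Q)^{r_1}\le C_0\lambda^n$, where $C_0$ does not depend
on $\lambda$. Iterating, we see that a cube $R\in\Q_j$ contains at most
$(C_0\lambda^{n-\theta r_1})^i$ cubes of $\Q_{j+i}$ that are $j$-bad. Hence, for
large $\lambda$,
$$\sum_{Q\subset3R,\ Q\ j\text{-bad}}\ell(Q)
\le3^n\ell(R)\sum_{i\ge1}(C_0\lambda^{n-1-\theta r_1})^i\le\frac{\ell(R)}2.$$
So the projections of these cubes on any coordinate axis have total measure at
most $\ell(R)/2$. On each axis there is thus a function with values in $[0,1]$
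which equals $1$ on the projection of $R$, vanishes off the projection of $3R$,
has Lipschitz constant at most $2/\ell(R)$, and has derivative zero almost
everywhere on the projections of the bad cubes. Let $\chi_R$ be the tensor
product of these $n$ functions. It is constant on every $j$-bad cube, and
$1\le\sum_{R\in\Q_j}\chi_R\le3^n$. Take
$\phi_R:=\chi_R/\sum_{R'\in\Q_j}\chi_{R'}$.
\end{proof}

We fix such a $\lambda$; from now on constants may depend on it.

\subsection{Decomposition of Symbols and Ordered Products}

\begin{definition}
An \emph{$(\varepsilon,L)$-system} consists of a measurable matrix function $h$
and continuous matrix functions $\Delta_k$, $k\in\mathbb Z$, such that
\begin{itemize}
\item[(a)] $\|VhV^{-1}\|\le\varepsilon$ almost everywhere;
\item[(b)] $\|\Delta_k(x)\|_R\le\varepsilon$ and
$\|\Delta_k(x)-\Delta_k(y)\|_R\le\varepsilon\lambda^k|x-y|$ for all $R\in\Q_k$
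and $x,y\in\overline R$;
\item[(c)] $\Delta_k$ is constant on every cube that is both $k$-bad and
$(k+1)$-bad;
\item[(d)] there is $\F\subset\Q$, with $\sum_{R\in\F,\,R\subset Q}|R|\le L|Q|$
for all $Q\in\Q$, such that $\Delta_k=0$ on every $R\in\Q_k\setminus\F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l-dec}
There are $C_1$ and $L$ with the following property. If $\|B\|_{\BMO(V)}<1$,
then there are $h$ and continuous functions $Z_k$ such that
$(h,\{Z_{k+1}-Z_k\}_k)$ is a $(C_1,L)$-system and
\begin{equation}\label{e-lim}
B=h+\lim_{k\to\infty}Z_k\ \text{ a.e.},\qquad
\lim_{j\to-\infty}[Z_j(x)-Z_j(0)]=0\ \text{ for every }x.
\end{equation}
If $V$ and the $A_Q$ are diagonal and $B$ has only one nonzero entry, then $h$
and the $Z_k$ can be taken to vanish outside that entry.
\end{lemma}

\begin{proof}
\emph{Step (1): stopping cubes.} For each cube $Q$, choose $Y_Q$ with
$\fint_Q\|B-Y_Q\|_Q^r\le1$. In the diagonal case, take $Y_Q$ to vanish outside
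the entry of $B$. Fix $t$ so large that
$$Q^\circ:=\{x\in Q:\ d(V(x),A_Q)\le t,\ \|B(x)-Y_Q\|_Q\le t\}$$
always has measure at least $\frac34|Q|$. For $x\in Q^\circ$, the norms $\|X\|_Q$
and $\|V(x)XV(x)^{-1}\|$ differ by a factor of at most $e^{2t}$. Hence
\begin{equation}\label{e-meet}
Q^\circ\cap S^\circ\ne\emptyset\ \Longrightarrow\
\|Y_Q-Y_S\|_Q\le\Lambda:=t(1+e^{4t}).
\end{equation}

Call $Q\in\Q$ a \emph{corner cube} if the origin is one of its vertices. Every
cube of $\Q$ lies in a corner cube. Declare all corner cubes to be stopping
cubes, and put $B_Q:=Y_Q$ for them. Treat the other cubes from large to small.
If $\|B_{\widehat Q}-Y_Q\|_Q\le\Lambda$, put $B_Q:=B_{\widehat Q}$. Otherwise,
declare $Q$ to be a stopping cube and put $B_Q:=Y_Q$. Thus
$\|B_Q-Y_Q\|_Q\le\Lambda$ for all $Q\in\Q$, and $B_Q=Y_S$ for the smallest
stopping cube $S\supset Q$.

Let $S$ be a stopping cube that is not a corner cube. By \eqref{e-meet}, each
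maximal stopping cube $S'\subsetneq S$ satisfies
$(S')^\circ\subset S\setminus S^\circ$. So these $S'$ cover at most a third of
$S$. The corner cubes inside any $Q\in\Q$ have total measure at most $2|Q|$.
Hence the stopping cubes inside $Q$ have total measure at most $4|Q|$.

\emph{Step (2): smoothing.} Put $Z_k:=\sum_{R\in\Q_k}\phi_RB_R$ and
$\Delta_k:=Z_{k+1}-Z_k$. Then (c) holds. For $R\in\Q_k$, call the cubes of
$\Q_k\cup\Q_{k+1}$ contained in $3R$ the \emph{neighbors} of $R$. Only they
contribute to $Z_k$ and $Z_{k+1}$ on $\overline R$. If $R'$ is a neighbor,
Chebyshev's inequality gives a point of $(R')^\circ$ at which
$\|B-Y_{3R}\|_{3R}\lesssim1$. By Lemma \ref{l-basic}(iii), it follows that
$\|B_{R'}-B_R\|_R\lesssim1$. Therefore, on $\overline R$ and in the norm
$\|\cdot\|_R$, both $Z_k-B_R$ and $Z_{k+1}-B_R$ are bounded by $C$ and have
Lipschitz constant at most $C\lambda^k$. This proves (b).

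Given $x$, choose $Q\in\Q_l$ with $x,0\in\overline Q$, and let $j<l$. If $Q$ is
$j$-bad, then $Z_j(x)=Z_j(0)$. Otherwise,
$\|Z_j(x)-Z_j(0)\|_Q\lesssim K_j(Q)\lambda^{j-l}\le\lambda^{-(1-\theta)(l-j)}$.
This proves the second limit in \eqref{e-lim}.

\emph{Step (3): packing.} Let $\F$ consist of those $R$ for which the matrices
$B_{R'}$, with $R'$ a neighbor of $R$, are not all equal. Then $\Delta_k=0$ on
each $R\in\Q_k\setminus\F$. Let $R\in\F$ and $R\subset Q\in\Q$. We claim that
$3R$ meets both $S$ and its complement for some cube $S$ with
$\ell(S)\ge\ell(R)/\lambda$ which is either $Q$ or a stopping cube inside $Q$.
If $3R\not\subset Q$, take $S:=Q$. Otherwise, two neighbors of $R$ have
different smallest stopping cubes containing them. One of these two stopping
cubes does not contain both neighbors. It then lies inside $Q$, and we take it
as $S$.

For fixed $S$, the cubes $R\in\Q_k$ related to $S$ in this way have total
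measure at most $C\lambda^{-k}\ell(S)^{n-1}$. Summing over
$\lambda^{-k}\le\lambda\ell(S)$ and then over $S$, we obtain (d).

\emph{Step (4): the remainder.} By (d), for almost every $x$ there is a stopping
cube $S$ such that $Z_k(x)=B_Q=Y_S$ whenever $x\in Q\in\Q_k$ and $k$ is large.
For these $Q$, the set
$$\{y:\ \|V(y)[B(y)-Y_S]V(y)^{-1}\|>e^{2t}(t+\Lambda)\}$$
misses $Q^\circ$, so $x$ is not one of its density points. There are countably
many $S$. By the Lebesgue density theorem, $h:=B-\lim_kZ_k$ satisfies (a).
\end{proof}

Given a system, put $P_{k,k}:=I$ and
$P_{k,j}:=(I+\Delta_{k-1})\cdots(I+\Delta_j)$ for $j<k$.

\begin{lemma}\label{l-prod}
For each $L$ there is $\varepsilon_0>0$ such that, for every
$(\varepsilon_0,L)$-system,
\begin{equation}\label{e-E}
E(x):=[I+h(x)]\lim_{k\to\infty}\lim_{j\to-\infty}P_{k,j}(x)P_{0,j}(0)^{-1}
\end{equation}
exists and is invertible almost everywhere, and $VE$ satisfies \eqref{e-M} with
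a bound independent of the system. For fixed $k$ and $x$, the inner limit is
uniform over all such systems.
\end{lemma}

\begin{proof}
Let $\varepsilon_0\le1/2$, so that $\|(I+\Delta_i)^{\pm1}\|_R\le2$ on
$\overline R$ for $R\in\Q_i$. Fix $Q\in\Q_k$ and $x,y\in\overline Q$, and put
$H_{k,j}(x,y):=P_{k,j}(x)P_{k,j}(y)^{-1}$. For $j<k$,
$$H_{k,j}-H_{k,j+1}=P_{k,j+1}(x)[\Delta_j(x)-\Delta_j(y)]P_{k,j}(y)^{-1}.$$
Inserting the matrices $A_{Q^{(i)}}^{-1}A_{Q^{(i)}}$ on both sides of each
factor, we get
$$\|H_{k,j}-H_{k,j+1}\|_Q\le K_j(Q)\|\Delta_j(x)-\Delta_j(y)\|_{Q^{(j)}}.$$
If $Q$ is both $j$-bad and $(j+1)$-bad, the right side vanishes by (c).
Otherwise $K_j(Q)\lesssim\lambda^{\theta(k-j)}$, and by (b) the right side is at
most $C\varepsilon_0\lambda^{-(1-\theta)(k-j)}$. So $H_{k,j}$ converges
uniformly to a limit $H_k$ as $j\to-\infty$. If $\varepsilon_0$ is small, then
\begin{equation}\label{e-H}
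\|H_k(x,y)-I\|_Q\le\tfrac12\qquad(Q\in\Q_k,\ x,y\in\overline Q).
\end{equation}

Given $x$ and $k$, choose $l\le\min\{k,0\}$ such that $x$ and $0$ lie in the
closure of one cube of $\Q_l$. For $j\le l$,
$$P_{k,j}(x)P_{0,j}(0)^{-1}=P_{k,l}(x)H_{l,j}(x,0)P_{0,l}(0)^{-1}.$$
So the inner limit in \eqref{e-E} exists, is uniform, and is invertible. Call it
$U_k(x)$. We have $U_{k+1}=(I+\Delta_k)U_k$, and
$U_k(x)U_k(y)^{-1}=H_k(x,y)$ for $x,y$ as in \eqref{e-H}. By (d), the sequence
$U_k(x)$ is eventually constant for almost every $x$. Thus $E$ is well defined
and invertible.

Let $Q\in\Q_k$ and $x_0\in\overline Q$. On $Q$, let
$G:=\lim_{i\to\infty}P_{i,k}$. Then
$$VE\,[A_QU_k(x_0)]^{-1}=\big[V(I+h)V^{-1}\big]\,\big[VGA_Q^{-1}\big]\,
\big[A_QH_k(\cdot,x_0)A_Q^{-1}\big].$$
The first and third factors and their inverses have norm at most $2$. Lemma
\ref{l-stab} applies to the second if $\varepsilon_0\le\eta$. So $VE$ satisfies
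the bound \eqref{e-M} on $Q$, with the matrix $A_QU_k(x_0)$.

Finally, let $R$ be any cube. Choose $k$ with
$\ell(R)\le\lambda^{-k}<\lambda\ell(R)$. Up to a null set, $R$ is covered by
$2^n$ cubes $Q\in\Q_k$ with a common vertex $x_0$. By Lemma \ref{l-basic}(iii),
$d(A_Q,A_R)\lesssim1$ for each of them. Hence $A_RU_k(x_0)$ is a reducing
operator for $VE$ on $R$.
\end{proof}

\subsection{An Obstruction Above the Critical Dimension}

Assume now that $n>r+1$; in particular, $n\ge2$. Let $\Gamma$ be the unit circle
in the $(x_1,x_2)$-plane, and let
$\varrho:=\min\{1,\operatorname{dist}(\cdot,\Gamma)\}$. For a cube $Q$, put
$s:=\min\{1,\ell(Q)\}$ and $\varrho_Q:=s+\inf_Q\varrho$. Then
$\varrho\lesssim\varrho_Q$ on $Q$, and
$|\{x\in Q:\varrho(x)<\tau s\}|\lesssim\tau^{n-1}|Q|$ for $\tau\in(0,1)$. Hence
$\fint_Q(\varrho/\varrho_Q)^\alpha\lesssim1$ for every $\alpha>1-n$. It follows
that $\gm\varrho Q\sim\varrho_Q$, that
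$\fint_Q|\log(\varrho/\varrho_Q)|\lesssim1$, and that
$$\varrho^a\in\M_{p,u}\quad\text{whenever}\quad-\frac{n-1}p<a<\frac{n-1}u.$$
This interval has length $(n-1)/r>1$. Fix $a$ such that it contains both $a$
and $a+1$.

Let $b(x):=x_1\log\varrho(x)$, and let $b'\in C_c^\infty$ equal $x_2$ near
$\Gamma$. The oscillation of $b'$ on $Q$ is at most $Cs$, so
$b'\in\BMO_\varrho$. Also $b\in\BMO$. Indeed, $b$ is integrable and has compact
support, and on a cube $Q$ with $\ell(Q)\le1$ and center $y$ that meets this
support,
$$|b-y_1\log\varrho_Q|\lesssim|\log(\varrho/\varrho_Q)|+s|\log\varrho_Q|
\lesssim|\log(\varrho/\varrho_Q)|+1.$$
By the John--Nirenberg inequality, $b\in\BMO_\nu$ with $\nu\equiv1$ for every $r$.

\begin{lemma}\label{l-obs}
Let $g$ be any measurable function, and put
$c_g(x,y):=g(x)-g(y)-[b(x)-b(y)]b'(y)$. Then, for every $\sigma>0$,
$$\sup_Q\fint_Q\fint_Q\big|\varrho(x)^ac_g(x,y)\varrho(y)^{-a-1}\big|^\sigma
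dx\,dy=\infty.$$
\end{lemma}

\begin{proof}
Suppose that the supremum is finite. Let $J$ be a large even integer. For
$i\in\mathbb Z/J\mathbb Z$, put $\vartheta_i:=2\pi i/J$, and let $R_i$ be the
cube with edge length $1/J$ and center
$(1+\sqrt n/J)(\cos\vartheta_i,\sin\vartheta_i,0,\dots,0)$. Then
$\varrho\sim1/J$ on $R_i$, and $R_i\cup R_{i+1}$ lies in a cube of edge length
$C/J$. By Chebyshev's inequality, $|c_g|\le C/J$ on $R_{i+1}\times R_i$ outside
an exceptional set of relative measure at most $1/10$.

For even $i$, choose $y^i\in R_i$ whose exceptional sections in $R_{i-1}$ and
$R_{i+1}$ both have relative measure at most $1/3$. This is possible because
each requirement fails on at most $3/10$ of $R_i$. For odd $i$, choose
$y^i\in R_i$ outside the sections of $y^{i-1}$ and $y^{i+1}$. Then
$|\sum_ic_g(y^{i+1},y^i)|\le C$, with $C$ independent of $J$.

In this sum the values of $g$ cancel. Moreover,
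$b(y^i)=-\cos\vartheta_i\log J+O(1)$ and $b'(y^i)=\sin\vartheta_i+O(1/J)$.
Summing by parts twice, we find that
\begin{align*}
\sum_ic_g(y^{i+1},y^i)&=\sum_ib(y^{i+1})\big[b'(y^{i+1})-b'(y^i)\big]\\
&=\log J\sum_i(\cos\vartheta_{i+1}-\cos\vartheta_i)\,b'(y^i)+O(1)
=-\pi\log J+O(1).
\end{align*}
This is a contradiction for large $J$.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

\begin{proof}[Proof of Theorem \ref{t-main}]
(i)$\Longrightarrow$(iii). By scaling, assume that $\|B\|_{\BMO(V)}<1$, and take
the system of Lemma \ref{l-dec}. For $|z|<\rho:=\varepsilon_0/C_1$, let
$\widetilde E_z$ be the function \eqref{e-E} of the system $(zh,\{z\Delta_k\})$.
The inner limit is uniform in $z$. For almost every $x$, the outer one is
attained at an index independent of $z$. So $\widetilde E_z(x)$ is holomorphic
in $z$, and $\widetilde E_0=I$. By \eqref{e-lim}, its derivative at $z=0$ is
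$$h(x)+\lim_{k\to\infty}\lim_{j\to-\infty}[Z_k(x)-Z_j(x)-Z_0(0)+Z_j(0)]
=B(x)-Z_0(0).$$
Thus $E_z:=\widetilde E_ze^{zZ_0(0)}$ has the required properties.

(i)$\Longrightarrow$(ii). Take $V:=D$ and $A_Q:=D_Q$. For each $i<l$ and each
$f\in\BMO_{\nu_{il}}$, fix once and for all a decomposition of $fe_{il}$ given,
after scaling, by Lemma \ref{l-dec}. Given $\{b_{il}\}$, add the decompositions
of the $b_{il}e_{il}$. This gives strictly upper triangular $h$ and $Z_k$ that
satisfy \eqref{e-lim} with $B:=\sum b_{il}e_{il}$, and whose $(i,l)$ entries
depend only on $b_{il}$. By \eqref{e-T}, conjugation by $T_t$ with small $t$
turns $(h,\{Z_{k+1}-Z_k\})$ into an $(\varepsilon_0,m^2L)$-system, where
$\varepsilon_0$ is the constant of Lemma \ref{l-prod} for $m^2L$. Formula
\eqref{e-E} commutes with this conjugation. So $E$ also exists for the original
system, and $DE=T_t^{-1}D(T_tET_t^{-1})T_t\in\M_{p,u}$. Put $N:=Ee^{Z_0(0)}$.
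Then $N$ is unipotent and $DN\in\M_{p,u}$.

Before the limits are taken, $N$ is a polynomial in strictly upper triangular
matrices. As above, its linear part tends to $B$. The $(i,l)$ entry of the terms
of higher degree involves only entries $(i',l')$ with
$[i',l']\subsetneq[i,l]$. Hence $N$ has the form \eqref{e-par}, and this form
makes the map injective.

To see that it is onto, let $DN'\in\M_{p,u}$. We choose the $b_{il}$ by
induction on $l-i$. Suppose that the entries of $N$ and $N'$ closer to the
diagonal than $(i,l)$ already agree, and set $b_{il}=0$ for the moment. The
blocks $(DN)^{[i,l]}$ and $(DN')^{[i,l]}$ are in $\M_{p,u}$ and differ only in
the corner. By Lemma \ref{l-coset}, $N'_{il}-N_{il}\in\BMO_{\nu_{il}}$. Take this
difference as $b_{il}$.

(ii)$\Longrightarrow$(i) for $m\ge3$. Let $n>r+1$. Take $v_1=v_2:=\varrho^a$ and
$v_i:=\varrho^{a+1}$ for $i\ge3$. Then $b\in\BMO_{\nu_{12}}$ and
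$b'\in\BMO_{\nu_{23}}$. If (ii) held, there would be $V=DN\in\M_{p,u}$ with
$N_{12}=b$ and $N_{23}=b'$. With $g:=N_{13}$, the $(1,3)$ entry of
$V(x)V(y)^{-1}$ is $\varrho(x)^ac_g(x,y)\varrho(y)^{-a-1}$. But \eqref{e-M}
implies that
\begin{equation}\label{e-two}
\sup_Q\fint_Q\fint_Q\|V(x)V(y)^{-1}\|^\sigma dx\,dy<\infty,
\qquad\sigma:=\min\{p,u\},
\end{equation}
which contradicts Lemma \ref{l-obs}.

(iii)$\Longrightarrow$(i) for $m\ge2$. Let $n>r+1$. Take
$V:=\diag(\varrho^a,\varrho^{a+1},\dots,\varrho^{a+1})$ and
$B:=be_{11}+b'e_{12}\in\BMO(V)$. Suppose that $E_z=I+zB+z^2B_2+\cdots$ is as in
(iii). The coefficient of $z^2$ in $E_z(x)E_z(y)^{-1}$ is
$$B_2(x)-B_2(y)-[B(x)-B(y)]B(y),$$
and its $(1,2)$ entry is $c_g(x,y)$ with $g:=(B_2)_{12}$. By subharmonicity and
Cauchy's estimate, $|f''(0)|^\sigma\lesssim\int_{|z|<\rho}|f|^\sigma$ for every
holomorphic $f$, where the integral is with respect to area. Apply this to the
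$(1,2)$ entry of $(VE_z)(x)(VE_z)(y)^{-1}$, and use \eqref{e-two} for $VE_z$,
which is uniform in $z$. This again contradicts Lemma \ref{l-obs}.

Finally, for $m=2$, statement (ii) is Lemma \ref{l-coset} with $N=I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
Part (i) is the case $u=p'$ of Theorem \ref{t-main}. For (ii), let all
$w_i\in A_{1+p/u}$. By \eqref{e-classes} and Theorem \ref{t-pivot}, a weight
with these pivots is in $\A_{p,\infty}$ if and only if its Cholesky factor is in
$\M_{p,u}$. The inequality $n\le r+1$ holds for every $u$ if $n=1$, and fails
for small $u$ if $n\ge2$.
\end{proof}

\section{Wavelet Coordinates and Proof of Theorem \ref{t-log}}\label{s-5}

In this section $n\le r$. In particular, $p>1$ and $u\ge p'$. For a sequence
$t=\{t_Q\}$ indexed by the dyadic cubes and for a set $P$, put
$$\Sigma_P(t):=\Big(\sum_{Q\subset P}|t_Q|^2|Q|^{-1}\mathbf 1_Q\Big)^{1/2}.$$
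We use three known facts.
\begin{itemize}
\item[(W1)] The finiteness of $\sup_P\fint_P\Sigma_P(t)^s$, with $P$ dyadic, does
not depend on $s\in(0,\infty)$ \cite[Corollary 5.7]{fj}. It defines the space
$\dot f^0_{\infty,2}$.
\item[(W2)] The wavelet coefficients give a bijection from BMO modulo constants
onto $\dot f^0_{\infty,2}$, and
$\|\sum t_Q\psi_Q\|_{L^s}\sim\|\Sigma_{\mathbb R^n}(t)\|_{L^s}$ for
$s\in(1,\infty)$ \cite{mey}.
\item[(W3)] If $V\in\M_{p,u}$ and $f$ is a vector function with compact support,
then $\|\Sigma_{\mathbb R^n}(\{A_Q\langle f,\psi_Q\rangle\})\|_{L^p}
\lesssim\|Vf\|_{L^p}$ whenever the right side is finite.
\end{itemize}
Here (W3) combines two results for $W:=(V^*V)^{p/2}\in\A_p$: the identity
$L^p(W)=\dot F^0_{p,2}(W)$ of \cite[Theorems 4.1 and 4.2]{fr}, and the wavelet
characterization \cite[Theorem 5.20 and Corollary 3.15]{byyz}. These give (W3)
for bounded $f$, and truncation and Fatou's lemma give the general case. The
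wavelets need smoothness greater than $d^{\rm upper}_{p,\infty}(W)/p$. This
number is at most $n/u<1$, by the description of $d^{\rm upper}_{p,\infty}$ in
Subsection \ref{s-61} and Lemma \ref{l-basic}(ii) for $V^{-*}$.

\begin{lemma}\label{l-carl}
If $V=DN\in\M_{p,u}$, then $M=N^{-1}$ is locally integrable, and the entries of
$t_Q:=-D_QM_Q^{-1}\langle M,\psi_Q\rangle D_Q^{-1}$ form sequences in
$\dot f^0_{\infty,2}$.
\end{lemma}

\begin{proof}
Take $A_Q=D_QN_Q$ as in Theorem \ref{t-pivot}. By H\"older's inequality,
$A_QMD_Q^{-1}=(A_QV^{-1})(DD_Q^{-1})$ has bounded $L^1$ means over $Q$. Its
mean $A_QM_QD_Q^{-1}$ is bounded and unipotent, so its inverse
$D_QM_Q^{-1}A_Q^{-1}$ is bounded too.

Let $P$ be dyadic, and let $cP$ contain the supports of all $\psi_Q$ with
$Q\subset P$, where $c$ depends only on the wavelets. Let $e_j$ be a coordinate
vector and $f:=\mathbf 1_{cP}Me_j$. Then $|Vf|=v_j\mathbf 1_{cP}$. By Jensen's
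inequality, for $x\in Q\subset P$,
$$|t_Qe_j|\lesssim\gm{v_j}Q^{-1}|A_Q\langle f,\psi_Q\rangle|
\le\mathscr M(v_j^{-1}\mathbf 1_P)(x)\,|A_Q\langle f,\psi_Q\rangle|.$$
H\"older's inequality, the maximal theorem, and (W3) give
$$\|\Sigma_P(\{t_Qe_j\})\|_{L^r}\lesssim
\|v_j^{-1}\|_{L^u(P)}\|v_j\|_{L^p(cP)}\lesssim|P|^{1/r}.$$
Now apply (W1).
\end{proof}

\begin{lemma}\label{l-theta}
Let $\nu=v_j/v_i$ with positive $v_i,v_j\in\M_{p,u}$. The conditions
$\langle\Theta b,\psi_Q\rangle=\langle b,\psi_Q\rangle/\gm\nu Q$ and
$\fint_{Q_0}\Theta b=\fint_{Q_0}b$ define a linear bijection
$\Theta:\BMO_\nu\to\BMO$.
\end{lemma}

\begin{proof}
Lemmas \ref{l-coset} and \ref{l-carl} with $m=2$, together with (W2), show that
$\Theta$ is well defined. By Lemma \ref{l-basic}(iv) and H\"older's inequality,
$\fint_Q(\nu/\gm\nu Q)^{\pm r_1}\lesssim1$. Jensen's inequality then gives
\begin{equation}\label{e-nu}
\Big(\frac{\gm\nu R}{\gm\nu P}\Big)^{\pm1}\lesssim
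\Big[\frac{\ell(R)}{\ell(P)}\Big]^{n/r_1}\quad\text{for }P\subset R,
\qquad\text{where }\frac n{r_1}<1.
\end{equation}

To prove surjectivity, let $t\in\dot f^0_{\infty,2}$ and consider
$$b:=\sum_Q\gm\nu Qt_Q\big[\psi_Q-\psi_Q(0)\mathbf 1_{\ell(Q)>1}\big].$$
Fix a cube $P$ and consider those $Q$ for which the support of $\psi_Q$ meets
$P$. Since $|t_Q|\lesssim|Q|^{1/2}$, the oscillations on $P$ of the terms with
$\ell(Q)>\ell(P)$ add up to at most
$C\sum\gm\nu Q\ell(P)/\ell(Q)\lesssim\gm\nu P$, by \eqref{e-nu}. The remaining
$Q$ lie in a fixed dilate $cP$, and $\gm\nu Q\le\mathscr M(\nu\mathbf 1_{cP})$ on
$Q$. For $s\in(r,r_1)$, we use (W2), H\"older's inequality, and (W1) to obtain
$$\Big\|\sum_{\ell(Q)\le\ell(P)}\gm\nu Qt_Q\psi_Q\Big\|_{L^s(P)}\lesssim
\|\mathscr M(\nu\mathbf 1_{cP})\,\Sigma_{cP}(t)\|_{L^s}
\lesssim\gm\nu P|P|^{1/s}.$$
Applied to large cubes containing $0$, these two bounds show that the series
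converges in $L^s_{\rm loc}$. Applied to all cubes, they show that
$b\in\BMO_\nu$. Its wavelet coefficients are $\gm\nu Qt_Q$, and its mean over
$Q_0$ can be adjusted by a constant.

To prove injectivity, let $b\in\BMO_\nu$ have zero wavelet coefficients. Let
$\Pi_k$ be the projection onto the $k$th space of the multiresolution analysis.
Its kernel is supported where $|x-y|\lesssim2^{-k}$, and it reproduces
constants. The function $\Pi_kb$ does not depend on $k$ and tends to $b$ in
$L^1_{\rm loc}$ as $k\to\infty$. So $b=\Pi_kb$ for all $k$. Hence
$|\nabla b(x)|\lesssim2^k\gm\nu{P_k}$, where $P_k$ is a cube centered at $x$
with edge length comparable to $2^{-k}$. By \eqref{e-nu}, this tends to $0$ as
$k\to-\infty$. Thus $b$ is constant, and it vanishes if $\fint_{Q_0}b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-log}]
By Theorem \ref{t-pivot}, Lemma \ref{l-carl}, and (W2), $\Log$ is well defined
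and takes values in the stated set. This set is open and convex by
\eqref{e-scalar}. The diagonal of $\Log W$ determines $D$. It remains to show,
for fixed $D$, that $N\mapsto\beta$ is a bijection onto the strictly upper
triangular BMO functions.

Parametrize $N$ by \eqref{e-par}. By \eqref{e-beta}, $\beta_{ij}$ depends only on
$N^{[i,j]}$, and hence only on the $b_{kl}$ with $[k,l]\subset[i,j]$. Since
$\int\psi_Q=0$,
$$\gm{\nu_{ij}}Q\langle\beta_{ij},\psi_Q\rangle=-\langle M_{ij},\psi_Q\rangle
-\sum_{i<k<j}(M_Q^{-1})_{ik}\langle M_{kj},\psi_Q\rangle.$$
Adding $b$ to $b_{ij}$ subtracts $b$ from $M_{ij}$ and changes no other entry of
$M^{[i,j]}$. So it adds $\Theta b$ to $\beta_{ij}$. Thus $\beta_{ij}$ equals
$\Theta b_{ij}$ plus a BMO function determined by the $b_{kl}$ with
$[k,l]\subsetneq[i,j]$. Lemma \ref{l-theta} and induction on $j-i$ complete the
proof.
\end{proof}

\section{Applications}\label{s-6}

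\subsection{Indices of Matrix-Weighted Besov--Triebel--Lizorkin Spaces}
\label{s-61}

The theorems of \cite{byyz} on almost diagonal operators, molecules, and
wavelets involve $W\in\A_{p,\infty}$ through its lower and upper dimensions
$d^{\rm lower}_{p,\infty}(W)$ and $d^{\rm upper}_{p,\infty}(W)$, introduced in
\cite{bhyy}. These are the infima of the $\alpha\ge0$ such that
$$\exp\fint_R\log\Big(\fint_S\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^p\,dx\Big)dy
\lesssim c^\alpha$$
for all cubes $Q$ and all $c\ge1$, with $(S,R)=(Q,cQ)$ and $(S,R)=(cQ,Q)$,
respectively. By (i) and (ii) of Lemma \ref{l-basic}, the left side is
comparable to $\|A_SA_R^{-1}\|^p$. Both indices turn out to be scalar
quantities.

\begin{theorem}
If $W\in\A_{p,\infty}$ has pivots $w_1,\dots,w_m$, then
$$d^{\rm lower}_{p,\infty}(W)=\max_id^{\rm lower}_{p,\infty}(w_i)\quad\text{and}
\quad d^{\rm upper}_{p,\infty}(W)=\max_id^{\rm upper}_{p,\infty}(w_i).$$
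\end{theorem}

\begin{proof}
Take $A_Q=D_QN_Q$. The diagonal entries of $A_SA_R^{-1}$ give the inequalities
$\ge$. Suppose that all pivots satisfy the estimate defining the lower dimension
with exponent $\alpha$. Put $R_i:=2^iQ$. Then $A_QA_{R_k}^{-1}$ is the product of
the $k$ matrices $A_{R_i}A_{R_{i+1}}^{-1}=D_{R_i}D_{R_{i+1}}^{-1}+X_i$, where the
$X_i$ are bounded and strictly upper triangular. In the expansion of the
product, a nonzero term contains fewer than $m$ factors $X_i$, and the diagonal
factors between them telescope. Hence
$\|A_QA_{R_k}^{-1}\|\lesssim(1+k)^{m-1}2^{k\alpha/p}$. With Lemma
\ref{l-basic}(iii), this gives $d^{\rm lower}_{p,\infty}(W)\le\alpha$. For the
upper dimension, expand $A_{R_k}A_Q^{-1}$ in the same way.
\end{proof}

\subsection{A Garnett--Jones Theorem for Matrix Weights}

\begin{theorem}\label{t-gj}
If $\|V\|_*<\infty$, then
$$\inf\{\|V'\|_*:\ d(V,V')\in L^\infty\}\sim\inf\{1/s:\ V\in\M_{s,s}\},$$
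with constants depending only on $n$ and $m$.
\end{theorem}

\begin{proof}
We may take $V=DN$, and $V'$ triangular with positive diagonal entries $v_i'$.
Let $\delta$ be the largest of the BMO distances from the functions $\log v_i$ to
$L^\infty$. By Theorem \ref{t-pivot} and the Garnett--Jones theorem \cite{gj},
which is the case $m=1$, the right side is comparable to $\delta$. If
$d(V,V')$ is bounded, then so is $\log(v_i'/v_i)$. Hence
$\|V'\|_*\ge\max_i\|v_i'\|_*\gtrsim\delta$.

Conversely, let $D'$ be positive and diagonal with $d(D,D')$ bounded, and put
$V':=D'N$. By \eqref{e-T}, for $t\in(0,1)$,
$$d(T_tV'(x),T_tV'(y))\le d(D'(x),D'(y))+\log\big(1+Cte^{d(V'(x),V'(y))}\big).$$
By the John--Nirenberg inequality and Theorem \ref{t-pivot},
$V'\in\M_{\sigma,\sigma}$ for some $\sigma\in(0,1)$. By \eqref{e-two}, the means
of the last term over $Q\times Q$ are $O(t^\sigma)$. Since $d(V,T_tV')$ is
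bounded, the left side in the theorem is at most $\|D'\|_*$. The infimum of
$\|D'\|_*$ over all such $D'$ is at most $C\delta$.
\end{proof}

\subsection{Comparison with Known Results}

For $m=2$ and $u=p'$, Theorem \ref{t-main}(ii) is essentially contained in the
work of Isralowitz, Pott, and Treil \cite{ipt}, which builds on
\cite{blo85,gptv}. No product of off-diagonal entries occurs in that case, so
neither the maps $\Phi_{ij}$ nor the restriction on $n$ appear. For scalar
symbols, Theorem \ref{t-main}(iii) is the conjugation by $e^{zb}$ of \cite{crw}.
Nielsen and \v Siki\'c \cite{ns} bound the BMO distance from the matrix
logarithm of an $\A_p$ weight to $L^\infty$. By Bloom's example, that distance
cannot characterize the weights. Theorem \ref{t-gj} measures oscillation with
$d$ instead and is two-sided.

Several ideas come from other subjects. The problem of completing $N_{12}$ and
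$N_{23}$ is a weighted BMO analogue of the rough path extension problem of Lyons
and Victoir \cite{lv}. The form of \eqref{e-par} and \eqref{e-beta} is modeled on
the parametrizations of rough paths and of models by Tapia and Zambotti
\cite{tz} and by Bailleul and Hoshino \cite{bh}. Products over scales represent
scalar weights in \cite{fkp}. The stopping time in Lemma \ref{l-dec} follows
\cite{var,gj}. The limit $H_k$ is formed like the holonomy of a linear cocycle
\cite{bgv}. Gaining one dimension by adapting cutoffs to the weight is in the
spirit of Bella and Sch\"affner \cite{bs}.

Finally, we note what is not proved here. For $n>r+1$ and $m\ge3$, Theorem
\ref{t-pivot} still characterizes the weights, but we do not make the
constraints on $N$ explicit. The maps $\Phi_{ij}$ depend on choices, and explicit
coordinates are obtained only for $n\le r$. The endpoint classes $\A_p$ with
$p\le1$ are not treated.

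\begin{thebibliography}{99}\small
\bibitem{bh} I. Bailleul and M. Hoshino, Paracontrolled calculus and regularity
structures (II), arXiv:1912.08438.
\bibitem{bs} P. Bella and M. Sch\"affner, Local boundedness and Harnack
inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure
Appl. Math. 74 (2021).
\bibitem{blo81} S. Bloom, Weighted Norm Inequalities for Vector-Valued
Functions, Ph.D. thesis, Washington University, 1981.
\bibitem{blo85} S. Bloom, A commutator theorem and weighted BMO, Trans. Amer.
Math. Soc. 292 (1985).
\bibitem{bgv} C. Bonatti, X. G\'omez-Mont and M. Viana, G\'en\'ericit\'e
d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
\bibitem{bow} M. Bownik, Inverse volume inequalities for matrix weights,
Indiana Univ. Math. J. 50 (2001).
\bibitem{bc} M. Bownik and D. Cruz-Uribe, Extrapolation and factorization of
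matrix weights, arXiv:2210.09443.
\bibitem{bhyy} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, New characterizations
and properties of matrix $A_\infty$ weights, arXiv:2311.05974.
\bibitem{byyz} F. Bu, D. Yang, W. Yuan and M. Zhang, Matrix-weighted
Besov--Triebel--Lizorkin spaces of optimal scale: real-variable
characterizations, invariance on integrable index, and Sobolev-type embedding,
arXiv preprint, May 2025.
\bibitem{crw} R. R. Coifman, R. Rochberg and G. Weiss, Factorization theorems
for Hardy spaces in several variables, Ann. of Math. 103 (1976).
\bibitem{dptv} K. Domelevo, S. Petermichl, S. Treil and A. Volberg, The matrix
$A_2$ conjecture is false, i.e.\ $3/2>1$, arXiv:2402.06961.
\bibitem{fkp} R. Fefferman, C. Kenig and J. Pipher, The theory of weights and
the Dirichlet problem for elliptic equations, Ann. of Math. 134 (1991).
\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions
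of distribution spaces, J. Funct. Anal. 93 (1990).
\bibitem{fr} M. Frazier and S. Roudenko, Littlewood--Paley theory for
matrix-weighted function spaces, Math. Ann. 380 (2021).
\bibitem{gj} J. B. Garnett and P. W. Jones, The distance in BMO to $L^\infty$,
Ann. of Math. 108 (1978).
\bibitem{gptv} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, Logarithmic
growth for weighted Hilbert transforms and vector Hankel operators, J. Operator
Theory 52 (2004).
\bibitem{ipt} J. Isralowitz, S. Pott and S. Treil, Commutators in the two scalar
and matrix weighted setting, arXiv:2001.11182.
\bibitem{jqwx} Y. Jiao, X. Quan, L. Wu and G. Xie, On the matrix $A_p$
conjecture, arXiv:2609.14584.
\bibitem{lv} T. Lyons and N. Victoir, An extension theorem to rough paths, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
\bibitem{mey} Y. Meyer, Wavelets and Operators, Cambridge University Press, 1992.
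\bibitem{nt} F. Nazarov and S. Treil, The hunt for a Bellman function,
St. Petersburg Math. J. 8 (1997).
\bibitem{ns} M. Nielsen and H. \v Siki\'c, A Garnett--Jones estimate for matrix
weights, arXiv:2611.34666.
\bibitem{rou} S. Roudenko, Matrix-weighted Besov spaces, Trans. Amer. Math. Soc.
355 (2003).
\bibitem{tz} N. Tapia and L. Zambotti, The geometry of the space of branched
rough paths, arXiv:1810.12179.
\bibitem{tv} S. Treil and A. Volberg, Wavelets and the angle between past and
future, J. Funct. Anal. 143 (1997).
\bibitem{var} N. Th. Varopoulos, BMO functions and the
$\overline\partial$-equation, Pacific J. Math. 71 (1977).
\bibitem{vol} A. Volberg, Matrix $A_p$ weights via $S$-functions, J. Amer. Math.
Soc. 10 (1997).
\bibitem{wm} N. Wiener and P. Masani, The prediction theory of multivariate
stochastic processes. II, Acta Math. 99 (1958).
\end{thebibliography}
\end{document}
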